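\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\swapnumbers

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\I}{\mathbb I}
\newcommand{\dI}{\overrightarrow{\mathbb I}}
\newcommand{\Rep}{\mathsf{Rep}_+}
\newcommand{\Cont}{\mathsf{TOP}_{\mathrm{co}}}
\newcommand{\dP}{\overrightarrow{\mathcal P}}
\newcommand{\dT}{\overrightarrow{\mathcal T}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\dTop}{\mathbf{dTop}}
\newcommand{\Timed}{\mathbf{Timed}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
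\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the quotient theorem for timed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P10; Secondary 18C35, 54C35, 55R05}
\keywords{directed topology, timed space, trace space, Hurewicz fibration, local presentability}

\begin{document}

\begin{abstract}
Gaucher proved that the timed spaces over a clock form a locally presentable category, and that their quotients from directed paths to traces are trivial Hurewicz fibrations. We give a shorter proof of the full statement. Saturation and regularity are expressed together by one lifting property. Progress along a path is measured by the maximum of one series over a compact set. A single formula then exhibits the quotient as a retract of a projection with convex fiber, and constant paths need no separate continuity argument.
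\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Presentation}
Directed algebraic topology models the runs of a concurrent system by the directed paths of a space of states \cite{Grandis}. Runs that differ only in speed have the same \emph{trace}. One would like to compute with either paths or traces, but the two spaces can have different weak homotopy types, even for a Hausdorff saturated directed space \cite[Theorem~3.1]{Clocks}.

Raussen proved that they are homotopy equivalent for precubical sets, by parametrizing each path by its length \cite{Raussen}. Gaucher extended this to saturated directed spaces with a regular map to the directed circle \cite{Circle}. He then replaced the circle by an arbitrary \emph{clock}, that is, a directed space admitting a continuous injection into a metric space. A saturated directed space with a regular map to a clock is called a \emph{timed space}. The main theorem of \cite{Clocks} is the following.

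\begin{theorem*}
Let $C$ be a clock.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The category $\Timed(C)$ of timed spaces over $C$ is locally presentable.
\item Let $p:X\to C$ be a timed space and let $u,v\in|X|$. The quotient
\[
q_{u,v}:\dP(X)(u,v)\longrightarrow\dT(X)(u,v)
\]
is a Hurewicz fibration and a homotopy equivalence, hence a trivial q-fibration. It has a section which embeds $\dT(X)(u,v)$ as a strong deformation retract of $\dP(X)(u,v)$.
\end{enumerate}
\end{theorem*}

We reprove this theorem for both categories of spaces considered in \cite{Clocks}. No result of \cite{Clocks} or \cite{Circle} is used, and no existence theorem for parametrizations of curves. The facts we quote are listed in Section~\ref{sec:spaces}. The proof is simplified in three places.

For (a), the argument of \cite[Section~4]{Clocks} studies how trace equivalence behaves under concatenation and subdivision, and then imposes regularity inside the category of saturated spaces. We observe that saturation and regularity together amount to the lifting property against reparametrizations. Trace equivalence then plays no part in (a).

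For (b), one needs a continuous substitute for arc length. In \cite[Section~5]{Clocks}, it is a series of bounded functions of truncated variations, whose finiteness and continuity require a local Lipschitz estimate. Morse's $\mu$-length \cite{Morse}, a series of max--min functions, is mentioned there as an alternative. We use, for a bounded distance $d$,
\[
\ell_x(t)=\max_{0\leq\sigma_0\leq\sigma_1\leq\cdots\leq t}\ \sum_{i\geq1}2^{-i}d\bigl(x(\sigma_{i-1}),x(\sigma_i)\bigr).
\]
This is continuous because the maximum is taken over a compact set. It increases whenever $x$ moves, because the tail of a maximizing sequence can be traded for one long step.

Finally, \cite[Section~6]{Clocks} divides by the total progress $\ell_x(1)$. This creates a singularity at constant paths, and the lifts are built from a map defined on part of a triple product. We do not divide. A trace $\tau$ of total progress $L(\tau)$ has a representative $\widehat\tau$ on $[0,\infty[$ which makes progress at unit speed and then waits at its endpoint. The formula
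\[
\rho(\tau,h)(t)=\widehat\tau\bigl(h(t)+t\,|L(\tau)-h(1)|\bigr)
\]
makes $q_{u,v}$ a retract of the projection $(\tau,h)\mapsto\tau$, where $h$ ranges over a convex set of functions. The lifts, the section and the deformation are all obtained by substitution in this formula.

\subsection*{Outline of the paper}
Section~\ref{sec:spaces} contains the definitions and the quoted facts. Section~\ref{sec:category} proves (a). Section~\ref{sec:progress} establishes the properties of $\ell$. Section~\ref{sec:retract} constructs the retraction and proves (b).

\subsection*{Acknowledgments}
The theorem, the notion of a progress function, and the plan of proving (a) by orthogonality after shrinking the directed structure of the clock are Gaucher's \cite{Clocks,Circle}. The direct implication of Lemma~\ref{lem:descent} is \cite[Lemma~4.4]{Clocks}. Parametrization by a continuous substitute for length goes back to Morse \cite{Morse}, who built on work of Whitney. Our deformation is the linear interpolation used in \cite{Morse,Raussen,Clocks}. Related substitutes for length appear in \cite{Silverman,CCZ,HOT}. In particular, \cite{HOT} gives geometric weights to pieces of a path sorted by size, whereas we give them to consecutive steps. We have not found the function $\ell$ or the retraction $\rho$ in the literature.

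\section{Directed spaces, clocks, and traces}
\label{sec:spaces}

Put $\I=[0,1]$. A \emph{segment} is a nonempty compact interval, possibly a point. Let $\Rep$ be the set of continuous nondecreasing surjections $\I\to\I$. Composition of maps is often written by juxtaposition.

As in \cite{Clocks}, $\Top$ is the category of $\Delta$-generated spaces, or that of $\Delta$-Hausdorff $\Delta$-generated spaces. We write $k_\Delta$ for the $\Delta$-kelleyfication. A map from a $\Delta$-generated space to $Y$ is continuous if and only if it is continuous into $k_\Delta Y$. The symbol $\times$ denotes the ordinary product, and $\Cont(\I,Y)$ is the space of paths with the compact-open topology. We use four standard facts.

\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T:closed} For $K$ compact, the projection $Z\times K\to Z$ is closed \cite[\S26, Exercise~7]{Munkres}. Hence, if $K\neq\varnothing$ and $f:Z\times K\to\mathbb R$ is continuous, then $z\mapsto\max_kf(z,k)$ is continuous: the sets where it is $\geq c$ and $>c$ are the projections of a closed set and of an open set.
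\item\label{T:quotient} The product of a quotient map with the identity of a locally compact Hausdorff space is a quotient map \cite[\S29, Exercise~11]{Munkres}. In particular, $Z\times\I$ is $\Delta$-generated if $Z$ is.
\item\label{T:exp} A map $Z\to\Cont(\I,Y)$ is continuous if and only if its adjoint $Z\times\I\to Y$ is continuous \cite[Theorem~46.11]{Munkres}.
\item\label{T:sep} Among $\Delta$-generated spaces, if $Y$ is $\Delta$-Hausdorff, then so are $k_\Delta\Cont(\I,Y)$ and every space with a continuous injection into $Y$ \cite[Propositions~B.5--B.6]{LeftProper}.
\end{enumerate}

\begin{definition}
A \emph{directed space} $X$ is a space $|X|\in\Top$ with a set $dX$ of continuous paths $\I\to|X|$, called \emph{directed}. This set contains the constant paths and is stable under concatenation and under precomposition by continuous nondecreasing maps $\I\to\I$. The continuous maps preserving directed paths are the morphisms of a category $\dTop$.
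\end{definition}

A path defined on a segment $[a,b]$ is called directed if its composite with $t\mapsto a+(b-a)t$ is directed. Restrictions of directed paths are directed, and so is a path which is directed on each piece of a finite subdivision. Let $\dI$ be $\I$ with the nondecreasing paths. The morphisms $\dI\to X$ are exactly the elements of $dX$.

\begin{definition}
A directed space $X$ is \emph{saturated} if a continuous path $x$ is directed whenever $x\phi$ is directed for some $\phi\in\Rep$. A morphism $p:X\to C$ is \emph{regular} if every directed path $x$ with $px$ constant is constant. A \emph{timed space over $C$} is a regular morphism $p:X\to C$ with $X$ saturated. The timed spaces form a full subcategory $\Timed(C)$ of $\dTop/C$. We call $C$ a \emph{clock} if $|C|$ admits a continuous injection into a metric space.
\end{definition}

The \emph{path space} $\dP(X)(u,v)$ is the $\Delta$-kelleyfication of the subspace of $\Cont(\I,|X|)$ formed by the directed paths from $u$ to $v$. The \emph{trace space} $\dT(X)(u,v)$ is its topological quotient by the equivalence relation generated by $x\sim x\phi$ for $\phi\in\Rep$. It is $\Delta$-generated.

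We also use two categorical facts.

\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C:dtop} For both choices of $\Top$, the category $\dTop$ is locally presentable. See \cite[Section~4]{FR} and \cite[after Definition~3.5]{Natural}.
\item\label{C:orth} A slice of a locally presentable category is locally presentable. So is the full subcategory of objects orthogonal to a given set of morphisms \cite[Proposition~1.57 and Corollary~1.40]{AR}. Here $K$ is \emph{orthogonal} to $A\to B$ if $\operatorname{Hom}(B,K)\to\operatorname{Hom}(A,K)$ is bijective.
\end{enumerate}

\section{Timed spaces as an orthogonality class}
\label{sec:category}

In this section, $C$ is any directed space.

\begin{lemma}[Descent]
\label{lem:descent}
A morphism $p:X\to C$ is a timed space if and only if it satisfies the following condition.
\begin{enumerate}[label=\textup{(D)}]
\item If $x\in dX$, $\phi\in\Rep$, and $c:\I\to|C|$ is a continuous path with $px=c\phi$, then $x=y\phi$ for some $y\in dX$.
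\end{enumerate}
\[
\begin{tikzcd}[column sep=large,row sep=large]
\I\arrow[r,"x"]\arrow[d,two heads,"\phi"']&{|X|}\arrow[d,"p"]\\
\I\arrow[r,"c"']\arrow[ur,dashed,"y"]&{|C|}
\end{tikzcd}
\]
Since $\phi$ is surjective, such a path $y$ is unique and satisfies $py=c$.
\end{lemma}

\begin{proof}
Let $p$ be a timed space. The fibers of $\phi$ are segments on which $px$ is constant, so $x$ is constant on them by regularity. As $\phi$ is a quotient map, $x=y\phi$ with $y$ continuous, and $y$ is directed by saturation.

Conversely, assume (D). If $z$ is continuous and $z\phi$ is directed, take $c=pz$. Then $z\phi=y\phi$, so $z=y$ is directed. If $x$ is directed and $px$ is constant, take $c=px$. Then $x$ factors through every $\phi\in\Rep$. Choosing $\phi$ constant on $[0,\frac12]$, and then on $[\frac12,1]$, shows that $x$ is constant.
\end{proof}

To read (D) as an orthogonality condition, we need the path $c$ to be directed.

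\begin{lemma}
\label{lem:saturated-clock}
There is a saturated directed space $C'$ with $|C'|=|C|$ and $\Timed(C')=\Timed(C)$.
\end{lemma}

\begin{proof}
Call a path in $|C|$, defined on a segment, \emph{liftable} if it equals $px$ for some timed space $p:X\to C$ and some directed path $x$. Constant paths are liftable, with $X$ a point. Let $dC'$ be the set of continuous paths $c:\I\to|C|$ such that finitely many segments on which $c$ is liftable cover $\I$. This set contains the constant paths and is stable under concatenation.

Let $\psi:\I\to\I$ be continuous and nondecreasing, and let $J\subseteq\I$ be a segment. If $c$ is liftable on $J$, then $c\psi$ is liftable on $\psi^{-1}(J)$, when this set is nonempty. Thus $C'$ is a directed space. If $c\psi$ is liftable on $J$, then $c$ is liftable on $\psi(J)$: apply (D) to the rescaled surjection $J\to\psi(J)$, unless $\psi(J)$ is a point. Taking $\psi\in\Rep$ shows that $C'$ is saturated.

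Subdividing at the endpoints of the covering segments gives $dC'\subseteq dC$. By construction, $p(dX)\subseteq dC'$ for every timed space $p:X\to C$. Since regularity does not involve the directed paths of the target, the two categories coincide.
\end{proof}

\begin{theorem}
\label{thm:presentable}
The category $\Timed(C)$ is locally presentable.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:saturated-clock}, we may assume $C$ saturated. The path $c$ in (D) is then directed, because $c\phi=px$ is. So (D) says exactly that $p$ is orthogonal in $\dTop/C$ to the set of morphisms
\[
\phi:(\dI,c\phi)\longrightarrow(\dI,c),\qquad c\in dC,\quad\phi\in\Rep.
\]
Conclude by Lemma~\ref{lem:descent}, \ref{C:dtop} and \ref{C:orth}.
\end{proof}

\section{A progress function given by one maximum}
\label{sec:progress}

From now on, fix a timed space $p:X\to C$, a continuous injection $\iota$ of $|C|$ into a metric space $(M,d_M)$, and points $u,v\in|X|$. Write $q:P\to T$ for $q_{u,v}$. The function
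\[
d(y,z)=\min\{1,\,d_M(\iota py,\iota pz)\}
\]
is continuous on $|X|\times|X|$ and vanishes on the diagonal. Since $p$ is regular and $\iota$ is injective, every directed path $x$ satisfies
\begin{equation}
\label{eq:detect}
x\text{ not constant on }[s,b]\quad\Longrightarrow\quad d(x(s),x(w))>0\text{ for some }w\in[s,b].
\end{equation}

For $t\in\I$, let $\Sigma_t$ be the set of nondecreasing sequences $\sigma=(\sigma_i)_{i\geq0}$ in $[0,t]$. It is closed in $\I^{\mathbb N}$, hence compact. For $x\in P$, put
\[
S(x,\sigma)=\sum_{i\geq1}2^{-i}d\bigl(x(\sigma_{i-1}),x(\sigma_i)\bigr),
\qquad
\ell_x(t)=\max_{\sigma\in\Sigma_t}S(x,\sigma).
\]
The terms of the series are continuous on $P\times\Sigma_1$ by \ref{T:exp}, and the convergence is uniform. Hence $S$ is continuous and the maximum is attained. Clearly $\ell_x$ is nondecreasing and $\ell_x(0)=0$.

\begin{proposition}[Progress function]
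\label{prop:progress}
The function $\ell$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $(x,t)\mapsto\ell_x(t)$ is continuous on $P\times\I$.
\item $\ell_{x\phi}=\ell_x\phi$ for every $\phi\in\Rep$.
\item If $\ell_x(a)=\ell_x(b)$, then $x(a)=x(b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $\ell_x(t)=\max_{\sigma\in\Sigma_1}S(x,t\sigma)$, so \ref{T:closed} applies.

(ii) We have $S(x\phi,\sigma)=S(x,\phi\sigma)$. Moreover, $\sigma\mapsto\phi\sigma$ maps $\Sigma_t$ onto $\Sigma_{\phi(t)}$, a preimage of $\sigma'$ being $(\min\phi^{-1}(\sigma'_i))_{i\geq0}$.

(iii) Suppose that $a<b$ and $x(a)\neq x(b)$. Choose $\sigma\in\Sigma_a$ with $S(x,\sigma)=\ell_x(a)$, and let $s\leq a$ be its limit. By \eqref{eq:detect}, there is $w\in[s,b]$ with $\delta=d(x(s),x(w))>0$. For $n\geq1$, put
\[
\sigma^{(n)}=(\sigma_0,\ldots,\sigma_{n-1},w,w,\ldots)\in\Sigma_b.
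\]
The steps $d_i=d(x(\sigma_{i-1}),x(\sigma_i))$ tend to $0$ because $\sigma$ converges. Therefore
\[
2^n\bigl(S(x,\sigma^{(n)})-S(x,\sigma)\bigr)
=d\bigl(x(\sigma_{n-1}),x(w)\bigr)-\sum_{k\geq0}2^{-k}d_{n+k}
\ \xrightarrow[n\to\infty]{}\ \delta.
\]
For large $n$, this gives $\ell_x(b)\geq S(x,\sigma^{(n)})>S(x,\sigma)=\ell_x(a)$.
\end{proof}

\section{The quotient as a retract of a projection}
\label{sec:retract}

For $x\in P$, put $L(x)=\ell_x(1)$ and define $\widehat x:[0,\infty[\,\to|X|$ by
\begin{equation}
\label{eq:hat}
\widehat x(r)=x(t)\qquad\text{for any $t$ such that }\ \ell_x(t)=\min\{r,L(x)\}.
\end{equation}
Such a $t$ exists by the intermediate value theorem, and $x(t)$ does not depend on its choice by Proposition~\ref{prop:progress}(iii). By definition,
\begin{equation}
\label{eq:factor}
x=\widehat x\circ\ell_x.
\end{equation}
By Proposition~\ref{prop:progress}(ii), $L(x\phi)=L(x)$ and $\widehat{x\phi}=\widehat x$ for $\phi\in\Rep$. We may thus write $L(\tau)$ and $\widehat\tau$ for a trace $\tau\in T$.

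\begin{lemma}
\label{lem:continuity}
The maps $\tau\mapsto L(\tau)$ and $(\tau,r)\mapsto\widehat\tau(r)$ are continuous on $T$ and on $T\times[0,\infty[$, respectively.
\end{lemma}

\begin{proof}
By \ref{T:quotient}, it suffices to check this with $P$ in place of $T$. For $L$, use Proposition~\ref{prop:progress}(i). If $F\subseteq|X|$ is closed, then $\{(x,r)\mid\widehat x(r)\in F\}$ is the projection along $\I$ of the closed set
\[
\bigl\{(x,r,t)\in P\times[0,\infty[\,\times\I\ \bigm|\ \ell_x(t)=\min\{r,L(x)\},\ x(t)\in F\bigr\}.
\]
It is therefore closed by \ref{T:closed}.
\end{proof}

Let $R$ be the convex set of continuous nondecreasing functions $h:\I\to[0,\infty[$ with $h(0)=0$, equipped with the uniform topology. For $\tau\in T$, define the path
\[
j(\tau)(t)=\widehat\tau\bigl(tL(\tau)\bigr),\qquad t\in\I.
\]

\begin{lemma}
\label{lem:trace}
Let $\tau\in T$ and $L=L(\tau)$. Then $j(\tau)\in P$ and $\ell_{j(\tau)}(t)=tL$. For every $h\in R$ with $h(1)\geq L$, the path $\widehat\tau\circ h$ belongs to $P$ and has trace $\tau$.
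\end{lemma}

\begin{proof}
For such an $h$, write $\min\{h,L\}=L\cdot\phi$ with $\phi\in\Rep$; if $L=0$, any $\phi$ will do. Then \eqref{eq:hat} gives $\widehat\tau\circ h=j(\tau)\phi$.

First take $h=\ell_x$, where $q(x)=\tau$. By \eqref{eq:factor}, $x=j(\tau)\phi$. Since $X$ is saturated, $j(\tau)$ belongs to $P$, and its trace is $\tau$. Moreover, $\ell_{j(\tau)}\phi=\ell_x=L\cdot\phi$, whence $\ell_{j(\tau)}(t)=tL$. For general $h$, the path $j(\tau)\phi$ now belongs to $P$ and has trace $\tau$.
\end{proof}

\begin{proposition}[Retraction]
\label{prop:retract}
The formulas
\[
e(x)=(q(x),\ell_x),\qquad
\rho(\tau,h)(t)=\widehat\tau\bigl(h(t)+t\,|L(\tau)-h(1)|\bigr)
\]
define continuous maps such that $\rho e=\id_P$ and the following diagram commutes:
\[
\begin{tikzcd}[column sep=large,row sep=large]
P\arrow[r,"e"]\arrow[dr,"q"']&k_\Delta(T\times R)\arrow[r,"\rho"]\arrow[d,"\pr_1"]&P\arrow[dl,"q"]\\
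&T.&
\end{tikzcd}
\]
\end{proposition}

\begin{proof}
The function $t\mapsto h(t)+t\,|L(\tau)-h(1)|$ belongs to $R$, and its value at $1$ is at least $L(\tau)$. By Lemma~\ref{lem:trace}, $\rho(\tau,h)$ belongs to $P$ and has trace $\tau$. Since $\ell_x(1)=L(x)$, equation \eqref{eq:factor} gives $\rho e(x)=x$. The expressions $\ell_x(t)$ and $\rho(\tau,h)(t)$ are jointly continuous in all their variables, by Proposition~\ref{prop:progress}(i) and Lemma~\ref{lem:continuity}. So $e$ and $\rho$ are continuous by \ref{T:exp}, their domains being $\Delta$-generated.
\end{proof}

\begin{theorem}
\label{thm:traces}
The map $q:P\to T$ is a Hurewicz fibration and a homotopy equivalence, hence a trivial q-fibration. The map $j$ is a section of $q$ and a homeomorphism onto a strong deformation retract of $P$. The deformation preserves traces. If $|X|$ is $\Delta$-Hausdorff, then so are $P$ and $T$.
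\end{theorem}

\begin{proof}
Let $Z\in\Top$, and let $a:Z\to P$ and $B:Z\times\I\to T$ be continuous with $B(z,0)=qa(z)$. By Proposition~\ref{prop:retract},
\[
\widetilde B(z,s)=\rho\bigl(B(z,s),\ell_{a(z)}\bigr)
\]
is a continuous lift of $B$ with $\widetilde B(z,0)=a(z)$. Thus $q$ is a Hurewicz fibration.

The map $j=\rho(-,0)$ is continuous and $qj=\id_T$, so $j$ is a homeomorphism onto its image. The homotopy
\[
H(x,s)=\rho\bigl(q(x),(1-s)\ell_x\bigr)
\]
goes from $\id_P$ to $jq$ and satisfies $qH(x,s)=q(x)$. For $x=j(\tau)$ and $L=L(\tau)$, Lemma~\ref{lem:trace} gives
\[
H(x,s)(t)=\widehat\tau\bigl((1-s)tL+tsL\bigr)=x(t).
\]
So $H$ is a strong deformation retraction onto $j(T)$, and $q$ is a homotopy equivalence. In particular, $q$ is a Serre fibration and a weak homotopy equivalence, that is, a trivial q-fibration. The last assertion is \ref{T:sep}, applied to the continuous injections $T\xrightarrow{\,j\,}P\to k_\Delta\Cont(\I,|X|)$.
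\end{proof}

Theorems~\ref{thm:presentable} and~\ref{thm:traces} prove the theorem of the introduction for both choices of $\Top$.

\begin{remark}[Naturality]
Fix $\iota$, and let $g$ be a morphism of $\Timed(C)$ with source $X$. Then $\ell_{gx}=\ell_x$, hence $\widehat{gx}=g\widehat x$. So $\rho$, $j$, $H$ and the lifts $\widetilde B$ commute with $g$. This recovers the naturality obtained in \cite[Section~10]{Clocks}. The lifts are also stationary: $\widetilde B(z,s)=a(z)$ whenever $B(z,s)=B(z,0)$.
\end{remark}

\begin{remark}
Neither the symmetry of $d$ nor the triangle inequality was used. Theorem~\ref{thm:traces} therefore holds for every saturated directed space $X$ with a continuous function $d:|X|\times|X|\to[0,1]$ which vanishes on the diagonal and satisfies \eqref{eq:detect}.
\end{remark}

\end{document}
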